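\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title[Self delta-equivalence and Milnor invariants]{Self delta-equivalence and Milnor invariants: a short proof of Yasuhara's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milnor invariants in which no index occurs more than twice are preserved by self $\Delta$-moves. A.~Yasuhara proved that if these invariants of an $n$-component link vanish up to length $2n-1$, then those of length $2n$ determine its self $\Delta$-equivalence class. We give a short proof by induction on $n$. The last component is regarded as a knot in the complement of a trivial link. The Milnor invariants are read from its homotopy class and from the linking numbers of its lifts to the universal cover. Whatever they fail to detect is removed by inserting two explicit pure braids on five strands.
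\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ordered, oriented link of $n$ components in $S^3$. Milnor \cite{M1,M2} attached to $L$ an invariant $\ov\mu_L(I)$ for every multi-index $I$ with entries in $\{1,\dots,n\}$. We write $|I|$ for the length of $I$ and $r(I)$ for the largest multiplicity of an entry. Milnor showed that the invariants with $r=1$ decide whether $L$ can be made trivial by self crossing changes.

The invariants with $r\le2$ are related in a similar way to the \emph{$\Delta$-move} \cite{MN}. This move replaces a three-strand tangle $\sigma_1\sigma_2^{-1}\sigma_1$ by $\sigma_2\sigma_1^{-1}\sigma_2$, or conversely, where the $\sigma_i$ are the usual braid generators and the strands may have any orientations. \emph{Self $\Delta$-equivalence} is generated by ambient isotopy and by the $\Delta$-moves whose three strands lie on one component. Nakanishi and Ohyama \cite{NO} classified $2$-component links under this relation, and Fleming and Yasuhara \cite{FY} showed that it preserves the invariants with $r\le2$. Our purpose is to give a short proof of the following theorem of Yasuhara.

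\begin{thm}[{\cite[Theorem 1.3]{Y}}]\label{main}
Let $L$ and $L'$ be links of $n$ components, for both of which $\ov\mu(I)$ vanishes whenever $r(I)\le2$ and $|I|\le2n-1$. The following are equivalent.
\begin{enumerate}
\item $L$ is self $\Delta$-equivalent to $L'$.
\item $\ov\mu_L(J)=\ov\mu_{L'}(J)$ whenever $r(J)=2$ and $|J|=2n$.
\end{enumerate}
\end{thm}

Taking $L'$ to be trivial, and using Proposition~\ref{inv}, we obtain the following.

\begin{cor}[{\cite[Corollary 1.5]{Y}}]
The links that are self $\Delta$-equivalent to a trivial link are exactly those whose Milnor invariants with $r\le2$ all vanish.
\end{cor}

The proof in \cite{Y} first puts Brunnian links into a normal form. This takes clasper calculus in every degree up to $2n$, the IHX relation, and Cochran's computations \cite{C} of Milnor invariants. The general case is then reduced to the Brunnian one by fission and by Shibuya's theorem on ribbon links \cite{Sh}.

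None of these tools is needed here. Following Milnor's treatment of link-homotopy \cite{M1}, we use induction to write $L=O\cup K$ with $O$ trivial, and we work in the free group $F=\pi_1(S^3\setminus O)$. A null-homotopic knot $K$ is determined up to $\Delta$-moves by a self-linking element $\lambda(K)\in\Z F$ (Proposition~\ref{class}). The Milnor invariants are coefficients in truncated Magnus expansions of the homotopy class $[K]\in F$ and of $\lambda(K)$ (Lemma~\ref{read}). The information lost by truncation is described in Lemmas~\ref{kernel} and \ref{sym}, and it can be altered at will by self $\Delta$-moves on $O$ (Lemma~\ref{realize}). We quote only classical facts about braids, the Magnus expansion and the definition of $\ov\mu$.

\begin{rem}
(1) The closest earlier argument is Melikhov's clasper-free proof \cite{Me} of the Nakanishi--Ohyama classification. He uses the realization of Kirk's invariant of link maps to pair off the double points of a link-homotopy, and then trades each pair for $\Delta$-moves. Lemma~\ref{realize}(2) and Proposition~\ref{class} play these two roles here, for any number of components.

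(2) Homotopy and $\Delta$-equivalence of knots in the complement of a trivial link were studied in \cite{FSTY}. The element $\lambda$ is a symmetrized form of Schneiderman's self-linking number \cite{Sc}. For $n=2$ it is the $\eta$-function of Kojima and Yamasaki \cite{KY}; see \cite{C} for its relation to Milnor invariants.

(3) The link between $\Delta$-moves and pure braid commutators is found in \cite{St}. Lemma~\ref{moves} is the degree one case of Habiro's calculus \cite[Section 4]{H}, and Lemma~\ref{kernel}(1) is a case of a result of Audoux, Meilhan and Yasuhara \cite{AMY}. We include proofs. The pairing of palindromes in Lemma~\ref{sym} is an algebraic counterpart of the pairing of symmetric claspers in \cite[Section 5]{Y}. For related results up to concordance, see \cite{AMY,CST}.
\end{rem}

\section{Braids and $\Delta$-moves}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. The lower central series of a group $G$ is $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$.

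A $\Delta$-move amounts to inserting or deleting the braid $\delta=(\sigma_1\sigma_2^{-1})^3$. Two applications of $\sigma_1\sigma_2^k\sigma_1^{-1}=\sigma_2^{-1}\sigma_1^k\sigma_2$ give
\[
\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}=\delta .
\]
Thus \emph{$\sigma_1^2$ and $\sigma_2^2$ commute up to $\Delta$-moves}. Both lemmas of this section follow from this fact.

Consider braids on five strands, numbered $0,\dots,4$, where $\sigma_k$ crosses the strands $k$ and $k+1$. The pure braids in which only strand $0$ moves form a free group
\[
Y=\pi_1(D^2\setminus\{p_1,\dots,p_4\},p_0),
\]
with basis $y_1=\sigma_0^2$ and $y_{k+1}=\sigma_ky_k\sigma_k^{-1}$ $(k=1,2,3)$. The loop $y_k$ follows an arc from $p_0$ towards $p_k$, called its \emph{tail}, circles $p_k$, and returns. Put $t_k=\sigma_k^{-2}$. We use Artin's relations
\begin{equation}\label{artin}
y_k^{t_k}=y_k^{y_{k+1}},\qquad y_j^{t_k}=y_j\quad(j<k).
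\end{equation}
(The first holds because $y_ky_{k+1}\sigma_k^2$ is the full twist of the strands $0,k,k+1$, and so commutes with $y_k$.) Set
\[
u_1=y_1^{y_2},\qquad u_2=y_1^{y_2^{y_3}},\qquad u_3=y_1^{y_2^{y_3^{y_4}}}.
\]

\begin{lem}\label{braid}
The braids
\[
\alpha=[u_1,[y_2,y_3]]\quad\text{and}\quad\beta=[u_2,[y_2^{y_3},[y_3,y_4]]]
\]
can be made trivial by $\Delta$-moves among the strands $1,2,3$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to such moves. It is compatible with products of pure braids, and $t_1t_2\equiv t_2t_1$. By (\ref{artin}),
\[
u_2=y_1^{t_1t_2}\equiv y_1^{t_2t_1}=u_1,\qquad u_3=u_2^{t_3}\equiv u_1^{t_3}=u_1 .
\]
On the other hand, repeated use of $x^{zv}=x^z[x^z,v]$ gives $u_2=u_1\alpha$ and $u_3=u_2\beta$. Hence $\alpha\equiv\beta\equiv1$.
\end{proof}

Now let $K$ be a knot in an oriented $3$-manifold $M$. By a \emph{clasper} we always mean a simple $C_1$-tree in the sense of \cite{H}. It consists of two small disks, the \emph{leaves}, each pierced once by $K$, joined by a narrow band, the \emph{edge}, which misses $K$. Surgery along it pulls the two strands along the edge and hooks them together by a full twist. The hook may be placed anywhere on the edge. This surgery is a crossing change, and every crossing change is of this form. Its \emph{sign} is the sign of the new crossing, and is reversed by adding a half twist to the edge. For a disjoint union $T$ of claspers, $K_T$ denotes the result of surgery.

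\begin{lem}\label{moves}
Each of the following operations on $T$ changes $K_T$ by isotopy and $\Delta$-moves in $M$:
\begin{enumerate}
\item exchanging two leaves of different claspers that are adjacent on $K$;
\item passing an edge through $K$, or through an edge (possibly itself);
\item adding a full twist to an edge.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Place the two hooks at these leaves. They form a braid $\sigma_1^{\pm2}\sigma_2^{\pm2}$, and the operation commutes its two factors.

(2) Place the hook where the edge is to pass. Passing it through one strand replaces $\sigma_2\sigma_1^{\pm2}\sigma_2^{-1}$ by $\sigma_2^{-1}\sigma_1^{\pm2}\sigma_2$, and these agree once $\sigma_1^2$ commutes with $\sigma_2^2$. After surgery, an edge counts as two strands.

(3) Rotate a leaf once about the strand that pierces it. This isotopy wraps the edge once around the strand. Unwrapping the edge by (2) leaves a full twist in it.
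\end{proof}

\section{Milnor invariants}

The \emph{Magnus expansion} $E$ sends the $i$th generator of a free group to $1+X_i$, in the ring of integral power series in non-commuting variables $X_i$. By Magnus' theorem \cite[Chapter 5]{MKS}, an element $v$ lies in the $k$th lower central subgroup if and only if $E(v)-1$ has no term of degree less than $k$. Let $N_i$ denote the normal closure of the $i$th generator (or, in a link group, of the $i$th meridian). Induction on $k$ shows that
\begin{equation}\label{count}
\text{if $v\in\Gamma_kN_i$, each monomial of $E(v)-1$ has degree $\ge k$ in $X_i$.}
\end{equation}

Let $G=\pi_1(S^3\setminus L)$ and fix $q>2n$. Choose a meridian $m_j$ and a corresponding zero-framed longitude $l_j$ for each component. The $m_i$ generate $G/\Gamma_qG$, so we can choose a word $w_j$ in them which represents $l_j$ in this quotient. For $k<q$, let $\mu_L(i_1\dots i_kj)$ be the coefficient of $X_{i_1}\cdots X_{i_k}$ in $E(w_j)$. Then $\ov\mu_L(I)$ is the residue class of $\mu_L(I)$ modulo the $\mu_L(I')$, where $I'$ runs over the cyclic permutations of the proper subsequences of $I$ of length at least $2$. It does not depend on the choices \cite{M2}.

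Under the hypothesis of Theorem~\ref{main}, induction on $|I|$ shows that the modulus is $0$ whenever $r(I)\le2$. So these $\ov\mu_L(I)$ are integers, equal to $\mu_L(I)$ for any choices.

\begin{prop}[\cite{FY}]\label{inv}
If $r(I)\le2$, then $\ov\mu_L(I)$ is invariant under self $\Delta$-equivalence.
\end{prop}

\begin{proof}
Let $L'$, with group $G'$, be obtained by inserting $\delta$ into three strands of the $i$th component of $L$. Compare the Wirtinger presentations. Let $a_k$ and $a_k'$ $(k=1,2,3)$ be the generators at the two ends of the $k$th strand. The relation $a_k'=a_k$ is replaced by $a_k'=a_k^{v_k}$, where $v_k$ is a word in $a_1,a_2,a_3$. The words $v_k^{\pm1}$ are inserted into $l_i$, and the other longitudes are unchanged. The pairwise linking numbers of $\delta$ vanish, so $v_k\in\Gamma_2N_i$. Hence there is an isomorphism $G/\Gamma_3N_i\cong G'/\Gamma_3N_i$ which preserves the meridians and the $l_j$ with $j\ne i$, and preserves $l_i$ modulo $\Gamma_2N_i$.

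We can therefore choose the words for $L'$ so that, in the free group on the meridians, $w_j^{-1}w_j'\in\Gamma_3N_i$ for $j\ne i$ and $w_i^{-1}w_i'\in\Gamma_2N_i$. By (\ref{count}), $\mu_L(I)=\mu_{L'}(I)$ for all $I$ with $r(I)\le2$. The moduli involve only such multi-indices, so they agree too.
\end{proof}

From now on, $F$ is the free group on $x_1,\dots,x_{n-1}$. Let $A$ be the quotient of $\Z\langle X_1,\dots,X_{n-1}\rangle$ by the monomials in which some variable occurs at least three times. The remaining monomials form a finite basis of $A$, and have degree at most $2n-2$. The Magnus expansion induces a surjective ring homomorphism
\[
e:\Z F\longrightarrow A .
\]
A \emph{triple} will mean three conjugates $a,b,c\in F$ of one and the same $x_i$.

\begin{lem}\label{kernel}
\begin{enumerate}
\item If $w\in F$ and $e(w)=1$, then $w$ is a product of elements $[a,[b,c]]^{\pm1}$, where $a,b,c$ runs over triples.
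\item The kernel of $e$ is spanned over $\Z$ by the elements $g(1-c)(1-b)(1-a)$, where $g\in F$ and $a,b,c$ is a triple.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements $[a,[b,c]]$ generate the normal subgroup $R=\prod_i\Gamma_3N_i$, and $e(R)=\{1\}$ by (\ref{count}). Recall that the commutators $[x_{i_1},[x_{i_2},\dots,x_{i_k}]\cdots]$ of weight $k$ normally generate $\Gamma_kF$ and generate $\Gamma_kF/\Gamma_{k+1}F$. If $x_i$ occurs at least three times in such a commutator, then it lies in $\Gamma_3N_i$. In particular $\Gamma_{2n-1}F\subset R$.

Suppose that $w\in\Gamma_kF$ and $e(w)=1$. Write $w=uv$, where $u\in R$ and $v$ is, modulo $\Gamma_{k+1}F$, a product of powers of weight $k$ commutators in which each generator occurs at most twice. The degree $k$ part of $E(v)$ then involves only monomials that survive in $A$. Since $e(v)=1$, this part is zero, so $v\in\Gamma_{k+1}F$ by Magnus' theorem. Descending induction on $k$ gives $w\in R$.

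(2) Let $\mathfrak a$ be the span of these elements. Since $(1-a)h=h(1-a^h)$ for $h\in F$, it is the two-sided ideal generated by all products $(1-x_i)g(1-x_i)h(1-x_i)$ with $g,h\in F$. Hence $\mathfrak a\subset\ker e$, and $X_i\mapsto x_i-1$ defines a ring homomorphism $A\to\Z F/\mathfrak a$. Its composite with $e$ is the projection, so $\ker e\subset\mathfrak a$.
\end{proof}

Let $s\mapsto\ov s$ be the involution of $\Z F$ that inverts the elements of $F$. It preserves $\ker e$, because $1-x_i^{-1}=-x_i^{-1}(1-x_i)$. So it induces an involutive anti-automorphism of $A$, with $\ov X_i=-X_i+X_i^2$.

\begin{lem}\label{sym}
If $s\in\Z F$ and $e(s+\ov s)=0$, then $s+\ov s=z+\ov z$ for some $z\in\ker e$.
\end{lem}

\begin{proof}
We show that $A$ has a basis consisting of $1$ and of pairs $P,\ov P$. For a monomial $W$, let $W^*$ be the reversed monomial, so that $\ov W=\pm W^*+(\text{higher terms})$. In the monomial basis, replace each pair $W\ne W^*$ by $W,\ov W$. The palindromes other than $1$ also come in pairs,
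\[
VX_iV^*\quad\text{and}\quad VX_i^2V^*,
\]
where $VX_i$ is a monomial with no repeated variable. Replace such a pair by
\[
P=VX_i\ov V\quad\text{and}\quad P+\ov P=VX_i^2\ov V .
\]
These replacements are triangular with respect to degree, with diagonal entries $\pm1$, so we still have a basis. Finally replace $P+\ov P$ by $\ov P$.

In this basis, $e(s)+\ov{e(s)}=0$ says that $e(s)$ is an integral combination of the differences $P-\ov P$. Thus $e(s)=e(t-\ov t\,)$ for some $t\in\Z F$, and we take $z=s-t+\ov t$.
\end{proof}

\section{$\Delta$-equivalence of null-homotopic knots}

Let $O=O_1\cup\dots\cup O_{n-1}$ be a trivial link, empty if $n=1$, and let $M=S^3\setminus O$. Fix a base point $*$ and identify $\pi_1(M,*)$ with $F$ so that $x_i$ is a meridian of $O_i$. Fix a point $\tilde*$ over $*$ in the universal cover $\wt M$, on which $F$ acts from the left. Knots in $M$ are assumed to pass through $*$, so a knot $K$ has a class $[K]\in F$.

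Suppose that $[K]=1$. The preimage of $K$ in $\wt M$ consists of the circles $g\wt K$ $(g\in F)$, where $\wt K$ is the lift through $\tilde*$. As $H_1(\wt M)=0$, linking numbers are defined in $\wt M$, and we put
\[
\lambda(K)=\sum_{g\ne1}\lk(\wt K,g\wt K)\,(g-1)\in\Z F .
\]
The sum is finite, since $\wt K$ bounds a compact $2$-chain. It is unchanged by isotopies of $K$ that fix $*$.

A crossing change of $K$ away from $*$ lifts to crossing changes between $h\wt K$ and $hg\wt K$ for all $h\in F$, where $g\in F$ is determined up to inversion. Only $h=1$ and $h=g^{-1}$ involve $\wt K$. So, if $\varepsilon$ is the sign of the change,
\begin{equation}\label{jump}
\text{$\lambda(K)$ changes by }\varepsilon\,(g+g^{-1}-2).
\end{equation}

\begin{prop}\label{class}
Let $K$ and $K'$ be null-homotopic knots in $M$. Then $\lambda(K)=s+\ov s$ for some $s\in\Z F$. If $\lambda(K)=\lambda(K')$, then $K$ and $K'$ are related by isotopy and $\Delta$-moves in $M$.
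\end{prop}

\begin{proof}
Let $U$ be a small round circle through $*$. Then $K$ is obtained from $U$ by crossing changes and isotopy, keeping $*$ fixed. A crossing change is supported near an arc with ends on the knot, so by general position these changes can be given disjoint supports. Thus we may assume that $K=U_T$ for a disjoint union $T$ of claspers $T_1,\dots,T_k$.

Label $T_j$ by $(\varepsilon_j,g_j^{\pm1})$, where $\varepsilon_j$ is its sign and $g_j\in F$ is the class of its edge, with the ends joined to $*$ along $U$. By (\ref{jump}),
\begin{equation}\label{sum}
\lambda(K)=\sum_j\varepsilon_j\,(g_j+g_j^{-1}-2),
\end{equation}
so we can take $s=\sum_j\varepsilon_j(g_j-1)$.

Up to $\Delta$-moves, $U_T$ depends only on the unordered list of labels. Indeed, let $T'$ have the same list, and direct the edges so that $g_j=g_j'$. Two ordered points on a circle can be moved to any other two without colliding. So Lemma~\ref{moves}(1) lets us slide the leaves of each $T_j$ to those of $T_j'$. The cores of corresponding edges are then homotopic in $M$ relative to their ends, and we make them coincide by Lemma~\ref{moves}(2). The edges now differ by half twists. Their number on each edge is even, since the signs agree, so Lemma~\ref{moves}(3) removes them.

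It follows that two claspers labelled $(+,g^{\pm1})$ and $(-,g^{\pm1})$ can be deleted: we may take them to be the two halves of a trivial braid $\sigma_1^2\sigma_1^{-2}$. A clasper labelled $(\pm,1)$ can also be deleted: we may take it to change the crossing of a small kink. The elements $g+g^{-1}-2$ for distinct sets $\{g,g^{-1}\}\ne\{1\}$ are linearly independent. Hence, by (\ref{sum}), the list that remains after all such deletions is determined by $\lambda(K)$.
\end{proof}

For $I=i_1\dots i_k$ we write $X_I=X_{i_1}\cdots X_{i_k}$.

\begin{lem}\label{read}
Let $L=O\cup K$, with $K$ as the $n$th component. For a suitable choice of meridians and longitudes,
\[
e([K])=1+\sum_{I\ne\emptyset}\mu_L(In)X_I,
\]
and, if $[K]=1$,
\[
e(\lambda(K))=\sum_I\mu_L(Inn)X_I .
\]
Here $I$ runs over the multi-indices in $\{1,\dots,n-1\}$ with $r(I)\le2$.
\end{lem}

\begin{proof}
Base $G=\pi_1(M\setminus K)$ next to $*$, on the boundary of a thin tubular neighborhood of $K$, and take $m_n$ and $l_n$ on this torus. For $i<n$, take a meridian $m_i$ which maps to $x_i$ under $G\to F$. The composite $G\to F\to A^\times$ kills $\Gamma_qG$ and $m_n$. It sends $m_i$ to $1+X_i$ and $l_n$ to $e([K])$. Applying it to $w_n$ gives the first formula.

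Suppose that $[K]=1$. The kernel $H$ of $G\to F$ is normally generated by $m_n$, and $x_i\mapsto m_i$ gives a splitting $G=H\rtimes F$. A loop $\gamma\in H$ lifts to a loop $\wt\gamma$ based next to $\tilde*$. Define a homomorphism
\[
\phi:H\to\Z F,\qquad\phi(\gamma)=\sum_{g\in F}\lk(\wt\gamma,g\wt K)\,g .
\]
Then $\phi(m_n)=1$, and $\phi(h\gamma h^{-1})=h\phi(\gamma)$ for $h\in F$. The coefficients of $\phi(\gamma)$ add up to $\lk(\gamma,K)$, since this is so for the conjugates of $m_n$. As $l_n$ is a zero-framed parallel of $K$, we get $\phi(l_n)=\lambda(K)$.

Now
\[
\rho(\gamma h)=\begin{pmatrix}e(h)&e(\phi(\gamma))\\0&1\end{pmatrix}\qquad(\gamma\in H,\ h\in F)
\]
defines a representation of $G$ with
\[
\rho(m_i)=1+\begin{pmatrix}X_i&0\\0&0\end{pmatrix}\quad(i<n),\qquad
\rho(m_n)=1+\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Any product of $2n$ matrices of the form $\rho(g)-1$ vanishes, so $\rho$ kills $\Gamma_qG$. Hence $\rho(l_n)$ is obtained from $E(w_n)$ by substituting the matrices $\rho(m_j)-1$ for the variables. Only the monomials $X_IX_n$ contribute to the upper right entry, and this entry is $e(\lambda(K))$.
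\end{proof}

\section{Links whose Milnor invariants vanish}

We keep the notation of the previous section. The next lemma realizes the generators of Lemma~\ref{kernel} by the two braids of Lemma~\ref{braid}.

\begin{lem}\label{realize}
Let $K$ be a knot in $M$, let $a,b,c$ be a triple, and let $\varepsilon=\pm1$.
\begin{enumerate}
\item $O\cup K$ is self $\Delta$-equivalent to a link $O\cup K'$ with
\[
[K']=[a,[b,c]]^\varepsilon\,[K].
\]
\item Suppose that $[K]=1$, and let $z=g(1-c)(1-b)(1-a)$ with $g\in F$. Then $O\cup K$ is self $\Delta$-equivalent to a link $O\cup K'$ with
\[
[K']=1,\qquad\lambda(K')=\lambda(K)+\varepsilon(z+\ov z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b,c$ be conjugates of $x_i$. Join $*$ to the link by four arcs which are disjoint apart from $*$ and whose interiors miss the link. Let the first three end on $O_i$ and the fourth on $K$. Thicken their union to a disk transverse to the link, in which the arcs are the tails of $y_1,\dots,y_4$. Thicken this disk, in the direction in which $K$ leaves $*$, to a cylinder meeting the link in a trivial braid. Its strands $1,2,3$ lie on $O_i$, and its strands $0,4$ lie on $K$.

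The inclusion of the disk induces $\theta:Y\to F$ with $\theta(y_4)=1$. The arcs can be chosen in any homotopy classes, and a half twist of the disk about the $k$th arc inverts $\theta(y_k)$. So $\theta(y_1),\theta(y_2),\theta(y_3)$ can be any three conjugates of $x_i$.

Inserting a braid $w\in Y$ into the cylinder leaves $O$ fixed and turns $K$ into a knot $K_w$ with $[K_w]=\theta(w)[K]$. By Lemma~\ref{braid}, if $w=\alpha^{\pm1}$ or $\beta^{\pm1}$, then $O\cup K_w$ is self $\Delta$-equivalent to $O\cup K$.

(1) Let $\theta$ send $y_1,y_2,y_3$ to $bab^{-1},b,c$. Then $\theta(\alpha)=[a,[b,c]]$, and we take $w=\alpha^\varepsilon$.

(2) Let $\theta$ send $y_1,y_2,y_3$ to $bab^{-1},cbc^{-1},c$. Then it sends $u_2,y_2^{y_3},y_3$ to $a,b,c$, and $\theta(\beta)=1$. Choose the fourth arc so that its lift from $\tilde*$ ends on $g^{-1}\wt K$.

Using $[x,v]=(v^{-1})^xv$ three times, we write $\beta$ as a product of eight factors $(y_4^{\varepsilon_j})^{v_j}$, with $\varepsilon_j=\pm1$, $v_j\in\langle y_1,y_2,y_3\rangle$, and
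\[
\sum_j\varepsilon_j\,\theta(v_j)=(1-c)(1-b)(1-a),\qquad\sum_j\varepsilon_j=0 .
\]
Insert these factors one at a time. Each insertion is a single crossing change between the strands $0$ and $4$. Its sign is $\eta\varepsilon_j$, where $\eta=\pm1$ does not depend on $j$. The earlier factors have trivial image in $F$, so this change lifts to one between $\wt K$ and $\theta(v_j)^{-1}g^{-1}\wt K=(g\theta(v_j))^{-1}\wt K$. Summing (\ref{jump}) over $j$ gives
\[
\lambda(K_\beta)=\lambda(K)+\eta(z+\ov z).
\]
Inserting $\beta^{-1}$ instead gives the opposite sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{inv} shows that (1) implies (2). It also lets us change $L$ and $L'$ by self $\Delta$-equivalence at any stage. We assume (2) and prove (1) by induction on $n$.

{\bf Step 1}: \emph{We may assume that $L=O\cup K$ and $L'=O\cup K'$.}

For $n=1$ there is nothing to do. For $n>1$, consider the sublink formed by the first $n-1$ components of $L$. Its Milnor invariants with $r\le2$ are invariants of $L$ of length at most $2n-2$, so they vanish. By induction, the sublink is self $\Delta$-equivalent to $O$. Each $\Delta$-move is supported near an arc joining its three strands, and by general position this arc misses the last component. So the equivalence extends to $L$. The same applies to $L'$.

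{\bf Step 2}: \emph{We may assume that $[K]=[K']=1$.}

The multi-indices $In$ of Lemma~\ref{read} have $r\le2$ and length at most $2n-1$. Hence $e([K])=1$. By Lemmas~\ref{kernel}(1) and \ref{realize}(1), we can make $[K]=1$ by a self $\Delta$-equivalence. The same applies to $K'$.

{\bf Step 3}: \emph{We may assume that $\lambda(K)=\lambda(K')$.}

For the multi-indices $Inn$ of Lemma~\ref{read} we have $\mu_L(Inn)=\mu_{L'}(Inn)$, by the vanishing hypothesis if $|Inn|<2n$ and by (2) if $|Inn|=2n$. Hence $e(\lambda(K))=e(\lambda(K'))$. By Proposition~\ref{class}, the difference $\lambda(K')-\lambda(K)$ has the form $s+\ov s$. By Lemma~\ref{sym}, it equals $z+\ov z$ for some $z\in\ker e$. By Lemmas~\ref{kernel}(2) and \ref{realize}(2), we can add $z+\ov z$ to $\lambda(K)$ by a self $\Delta$-equivalence.

Now Proposition~\ref{class} shows that $K$ and $K'$ are related by isotopy and $\Delta$-moves in $S^3\setminus O$. Therefore $L$ and $L'$ are self $\Delta$-equivalent.
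\end{proof}

\end{document}
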